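\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\cu}{\mathord{\cup}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{$q$-deformed harmonic analysis in several vector variables and Howe duality for two Drinfeld--Jimbo quantum groups}
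\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a $q$-deformation of the Howe dual pair $(O(m),\mathfrak{sp}_{2n})$ in which both members are Drinfeld--Jimbo quantum groups, for all $m$ and $n$ and every $q$ which is not a root of unity. The variables and derivatives satisfy four explicit relations, which define a $q$-Weyl algebra covariant under both quantum groups. In this algebra the two reflection equation algebras are mutual commutants. There is exactly one representation generated by a vacuum. It has a multiplicity free decomposition, it is a flat deformation of the space of polynomials in $n$ vector variables, and it is unitary for $q>0$. The same relations and proofs give the dual pair $(Sp(m),\mathfrak{so}_{2n})$ and the two orthosymplectic dual pairs in anticommuting variables.
\end{abstract}

\section{Introduction}

Harmonic analysis in $n$ vector variables of $\mR^m$ is governed by the Howe dual pair $(O(m),\mathfrak{sp}_{2n})$, see \cite{Howe, KV}. The $O(m)$-invariant elements of the Weyl algebra are generated by $\mathfrak{sp}_{2n}$, and the $\mathfrak{sp}_{2n}$-invariant ones by $\mathfrak{so}_m$. As a consequence the polynomials decompose without multiplicities into unitary representations of the pair. Three similar dualities arise when $O(m)$ is replaced by a symplectic group, or the Weyl algebra by a Clifford algebra, or both.

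For one vector variable several $q$-deformations are known. On quantum Euclidean space the Laplace operator and the norm squared generate a quantum $\mathfrak{sl}_2$ which commutes with $U_q(\mathfrak{so}_m)$, see \cite{Fiore, IK}. In \cite{NUW} the partner of the quantum $\mathfrak{sl}_2$ is a nonstandard deformation of $\mathfrak{so}_m$. Coulembier and Sommen \cite{CS} characterized a $q$-Dirac operator by four axioms and obtained dual pairs in which the rotation group is undeformed. They proposed this as a first step towards a general theory of Howe duality for quantum algebras and quantum groups. A symplectic version in rank one, with two Drinfeld--Jimbo algebras, was found in \cite{BDM}.

In several vector variables there is a well-known obstruction. If $V$ is the vector representation of an orthogonal or symplectic quantum group, the braided symmetric and exterior algebras of $V\otimes\mC^n$ are in general smaller than the classical ones, see \cite{BZ, Zw}. One can keep the orthogonal quantum group and study its invariants on a braided tensor product of quantum spaces, as in \cite{LZZ}. To obtain dual pairs, Sartori and Tubbenhauer \cite{ST} instead replaced one member by a coideal subalgebra of $U_q(\mathfrak{gl}_m)$, and they deformed all four dualities in this way. The dualities in \cite{Wspin, Ab} and their recent extension to superalgebras in \cite{BK} also have a coideal subalgebra on one side. That member is not a Hopf subalgebra, so its tensor product and braiding are lost. To our knowledge, no deformation with two Drinfeld--Jimbo quantum groups was available in general rank.

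In this paper we construct such a deformation for all four dualities. One can of course deform each summand of the classical decomposition separately. The problem is to find the Weyl algebra: operators which replace the variables and derivatives, satisfy finitely many algebraic relations and have the two quantum groups as their invariants. We give these relations in definition \ref{defW} and prove the commutant property in theorem \ref{thmFFT}. The Fock representation exists and is unique (theorems \ref{thmunique} and \ref{thmexist}) and has the classical decomposition (theorem \ref{thmHowe}). As in \cite{CS}, it can be realized on ordinary polynomials (theorem \ref{thmflat}). For $q>0$ it carries a positive Fischer inner product (theorem \ref{thmunitary}). No stable range condition is needed.

The obstruction is avoided because our relations are not homogeneous in the variables. The constant in the canonical commutation relation is replaced by the quantum Casimir matrices of the two groups, which also enter the relations between two variables. This was suggested by three earlier constructions: the rule in \cite{CS} that $\underline{x}\,\partial_{\underline{x}}$ is replaced by its $q$-number, the $q$-oscillator algebra in \cite{Ha}, and the group valued moment maps for general linear groups in \cite{VdB, Jo}. The existence proof uses the standard calculus of paths and crossing symmetry, see \cite{JMO, LR}, and the familiar device of treating the dimension as a parameter. For $q=1$, a related comparison between Brauer algebras and parabolic Verma modules was made in \cite{ES}.

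We start by collecting the facts about tangles and representations which we use. Then we state the axioms and determine the commutants. Next we construct the $q$-Fock space, first in large dimension and then by interpolation in every dimension. The last part treats its decomposition, its classical limit and the inner product.

\section{Preliminaries}

We fix $q^{1/2}\in\mC^\times$, not a root of unity, and write
\[
z=q-q^{-1},\qquad [u]=\frac{q^u-q^{-u}}{z},\qquad \{u\}=q^u+q^{-u}.
\]
The four dual pairs $(G,\fg')$ are labelled by an integer $n\ge1$, a sign $\ve$ and a nonzero integer $m$. They act on the space $\cP$ in the following table.
\[
\begin{array}{c|c|c|c|c}
\ve& m& G&\fg'&\cP\\ \hline
1& m>0& O(m)&\mathfrak{sp}_{2n}& S(\mC^m\otimes\mC^n)\\
-1& m>0\mbox{ even}& Sp(m)&\mathfrak{so}_{2n}& S(\mC^m\otimes\mC^n)\\
1& m<0\mbox{ even}& Sp(|m|)&\mathfrak{sp}_{2n}& \bigwedge(\mC^{|m|}\otimes\mC^n)\\
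-1& m<0& O(|m|)&\mathfrak{so}_{2n}& \bigwedge(\mC^{|m|}\otimes\mC^n)
\end{array}
\]
Let $\fg$ be the Lie algebra of $G$. We put $U'=U_q(\fg')$, and $U=U_q(\fg)$ for $m>0$ and $U=U_{q^{-1}}(\fg)$ for $m<0$. When $G$ is orthogonal, $U$ is extended as usual by a group-like involution for the second component of $G$.

We follow \cite{KS}, with $(\epsilon_i,\epsilon_j)=\delta_{ij}$ and Cartan elements $K_\mu$ for $\mu\in\bigoplus\mZ\epsilon_i$. So $\Delta E_i=E_i\otimes K_i+1\otimes E_i$, and the universal $R$-matrix has its raising operators in the first factor. The braiding is denoted by $\check R$. Finite dimensional modules are of type 1. They are completely reducible and have the classical tensor product rules.

Let $V$ and $W$ be the vector representations of $U$ and $U'$. We fix module maps $\ca:V\otimes V\to\mC$ and $\cu:\mC\to V\otimes V$ which satisfy the zigzag identities, and put $T=\sgn(m)\check R_{V,V}$. Then
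\begin{gather}
\label{skein}
T-T^{-1}=z(1-\cu\ca),\qquad T\cu=r^{-1}\cu,\qquad \ca\cu=\delta,\\
\label{slide}
(T\otimes1)(1\otimes\cu)=(1\otimes T^{-1})(\cu\otimes1).
\end{gather}
A prime will always indicate the corresponding object for $W$, with $T'=\check R_{W,W}$. The same relations hold for these, and the constants are
\[
r=\ve q^{m-\ve},\quad \delta=\ve[\tfrac m2]\{\tfrac m2-\ve\}\ne0,\qquad
r'=-\ve q^{2n+\ve},\quad \delta'=-\ve[n]\{n+\ve\}\ne0.
\]

The quantum Casimir matrices are
\[
Y=q^{m-\ve}\check R_{M,V}\check R_{V,M},\qquad Y'=q^{2n+\ve}\check R_{M,W}\check R_{W,M}.
\]
They have entries in $U$ and $U'$, so they define natural endomorphisms of $V\otimes M$ and $W\otimes M$ for every module $M$. Where the ribbon twist $\theta$ is defined, $Y=\theta_{V\otimes M}(1\otimes\theta_M^{-1})$.

The copies of $V$ in $V^{\otimes d}\otimes M$ are numbered starting from $M$. The map $T_i$ acts on copies $i$ and $i+1$, and $Y_i$ is the map $Y$ for the module $V^{\otimes(i-1)}\otimes M$. Identity factors are omitted. The $Y_i$ commute and
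\begin{equation}
\label{affine}
Y_{i+1}=T_iY_iT_i,\qquad \ca Y_1Y_2=\ca,\qquad Y_1Y_2\cu=\cu.
\end{equation}
For a Laurent polynomial $g$ we obtain a central element $\omega(g)=\ca g(Y_1)\cu$ of $U$.

A tangle is a composition of maps $T^{\pm1}$, $\ca$ and $\cu$ on adjacent copies of $V$. An affine tangle may also contain $Y_1^{\pm1}$. We write $\cK(a,d)$ for the Kauffman skein module of abstract tangles with $a$ inputs and $d$ outputs. We need three known results.
\begin{enumerate}
\item[(F1)] Over $\mC[r^{\pm1}]$, the module $\cK(d,0)$ is free of rank $(d-1)!!$ for even $d$, and zero for odd $d$, see \cite{Tu}.
\item[(F2)] The tangles span $\Hom_U(V^{\otimes a},V^{\otimes d})$, see \cite{We90, LR}. The same holds for $W$, if for $\ve=-1$ we extend $U'$ by its diagram automorphism $\sigma$. By a dimension count, the basis in (F1) remains independent in $\Hom_U(V^{\otimes d},\mC)$ when $m\ge d$.
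\item[(F3)] Every affine tangle $M\to V^{\otimes d}\otimes M$ is a linear combination of maps $\eta\,\cu^{\otimes d/2}\,\omega(g_1)\cdots\omega(g_k)$, with $\eta$ a word in the $T_i^{\pm1}$ and $Y_i^{\pm1}$. This is the spanning part of the basis theorem for the affine Kauffman category, see \cite{GRS}.
\end{enumerate}

For $m>0$ the irreducible summands $V_\lambda$ of the tensor powers of $V$ are labelled by partitions. The column lengths satisfy $\lambda^t_1+\lambda^t_2\le m$ for $O(m)$ and $2\lambda^t_1\le m$ for $Sp(m)$. For $m<0$ we denote by $V_\lambda$ the module with classical label $\lambda^t$. The partitions which occur are called admissible, and $\Lambda$ is the set of admissible partitions with at most $n$ rows. The module $V\otimes V_\lambda$ is the direct sum of the $V_\mu$ with $\mu=\lambda\pm\square$ admissible.

The Cartan part of $U'$ and the $E_i,F_i$ with $i<n$ generate $U_q(\mathfrak{gl}_n)$. Under this subalgebra $W=W_+\oplus W_-$, where $W_\pm$ has weights $\pm\epsilon_i$. The triangular form of the $R$-matrix gives
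\begin{equation}
\label{triang}
T'(W_+\otimes W_-)=W_-\otimes W_+,
\end{equation}
and on $W_+\otimes W_+$ the map $T'$ is the Hecke braiding of $U_q(\mathfrak{gl}_n)$.

For non-increasing $\lambda\in\mZ^n$, let $B_\lambda$ be the irreducible $U_q(\mathfrak{gl}_n)$-module with highest weight $\lambda+(\frac m2,\dots,\frac m2)$. Letting $F_n$ act by zero and inducing, we obtain the generalized Verma module $N_\lambda$ of $U'$, with irreducible quotient $L_\lambda$. (For $\mathfrak{so}_2$ there are no $E_n,F_n$ and $N_\lambda=B_\lambda$.) Its character is that of $S(\mathfrak p_+)\otimes B_\lambda$, where the weights of $\mathfrak p_+$ are the roots of the form $\epsilon_i+\epsilon_j$. A vector of weight $\nu+(\frac m2,\dots,\frac m2)$ has degree $\sum\nu_i$. Up to a factor independent of $\lambda$, the twist acts on $N_\lambda$ by $q^{\sum\ell_i^2}$, where
\[
\ell_i=\ell_i(\lambda)=\lambda_i-i+\tfrac12(m+1-\ve).
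\]

The box between $\lambda$ and $\lambda+\epsilon_i$ has content $\lambda_i+1-i$. If $\mu=\lambda\pm\square$ and the box has content $c$, the ratio of the twists on $V_\mu$ and $V_\lambda$ is
\begin{equation}
\label{eigen}
y_{\lambda\mu}=q^{\pm(2c+m-\ve)},
\end{equation}
and so is the ratio of the twists on $N_\mu$ and $N_\lambda$. Thus $Y$ and $Y'$ have the same eigenvalue on a step from $\lambda$ to $\mu$.

\section{Definition of the operators}

\subsection{The $q$-Weyl algebra}

Classically the variables and derivatives span $V\otimes W_+$ and $V\otimes W_-$. We therefore look for a $U\otimes U'$-module $M$ with a module map
\[
X:V\otimes W\otimes M\to M.
\]
Its entries are the operators $X(v\otimes w\otimes\cdot)$. Its $d$-fold iterate is denoted by $X^{(d)}:V^{\otimes d}\otimes W^{\otimes d}\otimes M\to M$. Here $V$ and $W$ are interchanged by the ordinary flip, so primed and unprimed affine tangles commute. We put
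\[
b=q^{n-\frac m2+\ve},\qquad f(y)=\frac{by-(by)^{-1}}{z}+[n-\tfrac m2].
\]
The values of $f$ on the eigenvalues \eqref{eigen} factorize,
\begin{equation}
\label{factor}
f(q^{2c+m-\ve})=[c+n]\,\{c+\tfrac m2\}.
\end{equation}
We impose the following axioms:
\begin{align*}
(A1)\qquad& XY=XY',\\
(A2)\qquad& X^{(2)}\cu'=\ca f(Y_1),\\
(A3)\qquad& X^{(2)}\cu=\ca' f(Y_1'^{-1}),\\
(A4)\qquad& X^{(2)}(T'-T)=\ca\ca'\left(b^{-1}Y_1^{-1}+b\,Y_1'^{-1}\right).
\end{align*}
For $q\to1$, axiom $(A4)$ becomes the canonical commutation relation if $m>0$ and the Clifford relation if $m<0$, for the form $2\ca\ca'$. Axioms $(A2)$ and $(A3)$ then express $\fg$ and $\fg'$ as quadratic elements.

\begin{definition}
\label{defW}
The $q$-Weyl algebra $\cW_q$ is the smash product of the tensor algebra of $V\otimes W$ with $U\otimes U'$, modulo the entries of $(A1)$--$(A4)$.
\end{definition}

This algebra is finitely presented, and its modules are the pairs $(M,X)$ which satisfy the axioms. It is not yet clear that it is nonzero. This will follow from theorem \ref{thmexist}.

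\begin{remark}
Bending one argument of $X$ gives two invariant operators of Dirac type,
\[
D=(1\otimes X)\cu':V\otimes M\to W\otimes M,\qquad D'=(1\otimes X)\cu:W\otimes M\to V\otimes M.
\]
Axioms $(A2)$ and $(A3)$ state that $D'D=f(Y)$ and $DD'=f(Y'^{-1})$. This is the counterpart of the formula $\underline{x}\,\partial^q_{\underline{x}}=[\mathbb{E}+\Gamma]_q$ in \cite{CS}.
\end{remark}

By naturality the axioms can be applied at any position of $X^{(d)}$. Multiplying $(A4)$ on the right by $T^{-1}T'^{-1}$ gives a relation for the inverses. Hence
\begin{equation}
\label{move}
X^{(d)}Y_i=X^{(d)}Y_i',\qquad X^{(d)}T_i^{\pm1}=X^{(d)}T_i'^{\pm1}+\textstyle\sum X^{(d-2)}\tau\tau',
\end{equation}
where the sum is a linear combination with affine tangles $\tau$ and $\tau'$.

\subsection{The commutants}

We keep the notation $U,U'$ for their images in $\cW_q$. Let $\cL$ and $\cL'$ be the subalgebras generated by the entries of $Y^{\pm1}$ and of $Y'^{\pm1}$. These reflection equation algebras are the usual substitutes for $U(\fg)$ and $U(\fg')$ on which the adjoint action is locally finite. Let $\cA$ be generated by $\cL$, $\cL'$ and the entries of $X$. We first prove an identity of Capelli type.

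\begin{lemma}
\label{Capelli}
For every Laurent polynomial $g$, the relation
\[
\omega\bigl(f(y)g(y)\bigr)=\omega'\bigl(f(y^{-1})g(y)\bigr)
\]
holds in $\cW_q$. The elements $\omega(g)$ and the elements $\omega'(g)$ span the same space.
\end{lemma}
\begin{proof}
By $(A1)$--$(A3)$ both sides equal $X^{(2)}g(Y_1)\cu\cu'$. Composing $(A4)$ with $\cu\cu'$ gives
\[
(r'^{-1}-r^{-1})\,\omega(f)=b^{-1}\delta'\,\omega(y^{-1})+b\,\delta\,\omega'(y^{-1}).
\]
Moreover $\omega(1)=\delta$ and $\omega'(1)=\delta'$ are nonzero scalars. The second claim follows, because $1$ and $y^{-1}$ span the Laurent polynomials modulo $f(y)$, and also modulo $f(y^{-1})$.
\end{proof}

\begin{theorem}
\label{thmFFT}
The commutant of $U$ in $\cA$ is $\cL'$. The commutant of $U'$ in $\cA$, or its $\sigma$-invariant part when $\ve=-1$, is $\cL$. The commutant of $U$ in the algebra $\cA U'$ is $U'$.
\end{theorem}
\begin{proof}
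We take $M=\cW_q$. The commutant of a Hopf algebra is the space of invariants of its adjoint action. Using $Y(1\otimes X)=(1\otimes X)Y_2$ and its primed version, we move $\cL$ and $\cL'$ to the right of the entries of $X$. So $\cA$ is spanned by the entries of maps
\[
X^{(d)}\tau\tau':V^{\otimes a}\otimes W^{\otimes a'}\otimes M\to M,
\]
with $\tau,\tau'$ affine tangles. Each of them defines a map $V^{\otimes a}\otimes W^{\otimes a'}\to\cA$ which is equivariant for the adjoint action. By complete reducibility and (F2), the $U$-invariants are spanned by the entries of such maps with $a=0$.

For $a=0$ we show by induction on $d$ that $X^{(d)}\tau$ is a linear combination of primed affine tangles. We take $\tau$ as in (F3). If $d=0$, the claim is lemma \ref{Capelli}. If $d>0$, equation \eqref{move} replaces the letters of $\eta$ one at a time by primed letters, which we commute to the right. The error terms are covered by the induction hypothesis. What remains is
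\[
X^{(d)}\cu^{\otimes d/2}\omega(g_1)\cdots\omega(g_k),
\]
composed with a primed affine tangle. Axiom $(A3)$ lowers $d$ by two, which completes the induction.

The entries of primed affine tangles lie in $\cL'$, and $\cL'$ commutes with $U$. This proves the first statement. The axioms are invariant under $\sigma$, and the second statement follows by exchanging the roles of $V$ and $W$. Finally, the projection of $\cA U'$ onto its $U$-invariants commutes with right multiplication by $U'$. Its image is therefore $\cL'U'=U'$.
\end{proof}

By complete reducibility, the description of the $U$-invariants remains valid in every quotient of $\cW_q$.

\section{The $q$-Fock space}

\subsection{Uniqueness}

\begin{definition}
A vacuum in a $\cW_q$-module is a nonzero $U$-invariant vector $v_0$ of $U'$-weight $(\frac m2,\dots,\frac m2)$ which is annihilated by all $F_i\in U'$, by the $E_i\in U'$ with $i<n$, and by the entries of $X$ on $V\otimes W_-$.
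\end{definition}

We also write $v_0$ for the generator of $N_\emptyset$, on which we let $U$ act trivially. The space
\[
P=\bigoplus_{d\ge0}V^{\otimes d}\otimes W^{\otimes d}\otimes N_\emptyset
\]
has a tautological map $X$. Let $J$ be the smallest subspace, stable under $X$ and $U\otimes U'$, which contains $V\otimes W_-\otimes v_0$ and the images of the differences of the two sides of the axioms. The $q$-Fock space is
\[
\cF_q=P/J.
\]
It is graded by degree, and every module generated by a vacuum is a quotient of it.

We need to keep track of the dependence on $m$, for fixed $q$, $n$ and $\ve$. Put $\cS=\mC[s^{\pm1}]$, where $s$ stands for $q^{m/2}$. Then $r$, $b$, $f$ and $N_\emptyset$ are defined over $\cS$, and we form
\[
\mathbf P(a)=\bigoplus_{d\ge0}\cK(a,d)\otimes_{\cS}\left(W^{\otimes d}\otimes N_\emptyset\right).
\]
For each allowed $m$, an element of $\mathbf P(a)$ specializes to a $U$-module map $V^{\otimes a}\to P$. We call the element null if its image lies in $J$ for every $m$. The homogeneous components of a null element are null.

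On $V\otimes N_\emptyset$ the map $Y$ is the scalar $s^2q^{-\ve}$. By \eqref{affine}, all unprimed maps in the axioms therefore act on $P$ as $\cS$-linear combinations of tangles. Consequently, for each $m$ the space $J$ is the sum of the images of the null elements.

\begin{lemma}[Normal ordering]
\label{normal}
Modulo null elements, every element of $\mathbf P(a)$ lies in $\bigoplus_d\cK(a,d)\otimes(W_+^{\otimes d}\otimes N_\emptyset)$. In particular $\cF_q$ is spanned by the images of the spaces $V^{\otimes d}\otimes W_+^{\otimes d}\otimes N_\emptyset$.
\end{lemma}
\begin{proof}
The null elements and the subspace in the statement are both stable under the $E_i\in U'$. The formula for $\Delta E_i$ shows that the $E_i$ generate $W^{\otimes d}\otimes N_\emptyset$ from $W^{\otimes d}\otimes v_0$. So it suffices to treat $\tau\otimes w\otimes v_0$, where $w$ is a tensor product of vectors in $W_\pm$.

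We use induction on $d$, and then on the first position $i$ in which $w$ has a factor in $W_-$. If $i=1$, the element is null. If $i>1$, equation \eqref{triang} gives $w=T'_{i-1}\tilde w$, where $\tilde w$ has its first factor in $W_-$ in position $i-1$. By $(A4)$ the element is congruent to $T_{i-1}\tau\otimes\tilde w\otimes v_0$ plus terms with $d-2$ factors.
\end{proof}

So the graded pieces of $\cF_q$ are finite dimensional, and $v_0$ spans the part of degree zero. The weights are of the form $\nu+(\frac m2,\dots,\frac m2)$ with all $\nu_i\ge0$.

\begin{theorem}
\label{thmunique}
Every nonzero subspace of $\cF_q$ which is stable under $X$ and $U'$ equals $\cF_q$. Hence, up to isomorphism, at most one $\cW_q$-module is generated by a vacuum.
\end{theorem}
\begin{proof}
Such a subspace is graded. Its part of lowest degree contains a copy of some $B_\nu$, where $\nu$ is a partition. This copy is annihilated by $F_n$ and by the entries of $X$ on $V\otimes W_-$. Since $\ca'$ is nondegenerate, $(A3)$ shows that $f(Y'^{-1})$ vanishes on $W_-\otimes B_\nu$.

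Suppose $\nu\neq\emptyset$. Then $\nu$ has a removable box, of content $c>-n$. The space $W_-\otimes B_\nu$ is annihilated by $F_n$ and contains $B_{\nu-\square}$. By \eqref{eigen} and \eqref{factor}, $f(Y'^{-1})$ acts there by $[c+n]\{c+\frac m2\}\ne0$, a contradiction. So the subspace contains $v_0$, which generates $\cF_q$ under $X$ and $U'$.
\end{proof}

\subsection{Existence in large dimension}

In this subsection $m$ is even and $m\ge2n+4$, so $\Lambda$ consists of all partitions with at most $n$ rows.

If $\mu_n\ge-1$, the $\ell_i(\mu)$ are positive and distinct. Any $B_\nu$ of higher degree in $N_\mu$ has $\nu_i\ge\mu_i$ for all $i$, hence a strictly larger value of $\sum\ell_i^2$. Since the twist is scalar on $N_\mu$, this module is irreducible. For $\lambda\in\Lambda$, the module $W\otimes N_\lambda$ has a filtration by the $N_\mu$ with $\mu=\lambda\pm\epsilon_i$ non-increasing. The eigenvalues $q^{1\pm2\ell_i}$ of $Y'$ are distinct, so it is their direct sum.

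Apart from the neighbours of $\lambda$ in $\Lambda$, the module $V\otimes V_\lambda$ can have one extra summand, with $n+1$ rows. Similarly $W\otimes N_\lambda$ can have one extra summand, with $\mu_n=-1$. In both cases the box has content $-n$. By \eqref{factor} these extra summands are annihilated by $f(Y)$ and $f(Y'^{-1})$ respectively.

Let $e_\mu$ be the projection of $V\otimes V_\lambda$ onto $V_\mu$, and let $w_{\lambda\mu}$ be the scalar by which $\ca(1\otimes e_\mu)\cu$ acts on $V_\lambda$. We define $w'_{\lambda\mu}$ in the same way from $W\otimes N_\lambda$.

\begin{lemma}
\label{dim}
For $\lambda$ and $\mu=\lambda+\square$ in $\Lambda$,
\[
\frac{w'_{\lambda\mu}}{w_{\lambda\mu}}=\frac{f(y_{\lambda\mu})}{f(y_{\mu\lambda})}.
\]
\end{lemma}
\begin{proof}
Taking the quantum trace gives $w_{\lambda\mu}=\ve\dim_qV_\mu/\dim_qV_\lambda$. Put $d'(\ell)=\prod_{\alpha>0}[(\ell,\alpha)]$, a product over the positive roots of $\fg'$. By the same argument, $\omega'(g)$ acts on a finite dimensional module of sufficiently regular highest weight $\ell-\rho$ by
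\[
-\ve\sum_{i,\pm}g(q^{1\pm2\ell_i})\frac{d'(\ell\pm\epsilon_i)}{d'(\ell)}.
\]
This expression is invariant under the Weyl group. The eigenvalue of a central element on a lowest weight module is a Laurent polynomial in the eigenvalues of the $K_{\epsilon_i}$ on the lowest vector. Now $\ell(\lambda)$ is a permutation of the lowest weight of $N_\lambda$ minus $\rho$. By Zariski density the formula therefore holds on $N_\lambda$ with $\ell=\ell(\lambda)$. As $g$ is arbitrary, $w'_{\lambda\mu}=-\ve\,d'(\ell(\mu))/d'(\ell(\lambda))$.

Put $p=\frac12(m-1-\ve)-n$. For $G$, the coordinates of $\lambda+\rho$ are $\ell_1,\dots,\ell_n,p,p-1,\dots$, ending with $0$ if $\ve=1$ and with $1$ if $\ve=-1$. Weyl's dimension formula gives
\[
\frac{\dim_qV_\lambda}{d'(\ell(\lambda))}=C\prod_{i=1}^n\Bigl(\{\ell_i\}^{-\ve}\prod_{j=-p}^p[\ell_i+j]\Bigr),
\]
with $C$ independent of $\lambda$. Adding a box of content $c$ raises one coordinate $\ell_i=c+\frac12(m-1-\ve)$ by one. The product telescopes and we find
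\[
\frac{w'_{\lambda\mu}}{w_{\lambda\mu}}=-\frac{[c+n]\,\{c+\frac m2\}}{[c+m-n-\ve]\,\{c+\frac m2-\ve\}}.
\]
This is the quotient of the values of \eqref{factor} at $c$ and at $\ve-m-c$.
\end{proof}

For all ordered pairs of neighbours $\lambda,\mu\in\Lambda$ we choose nonzero module maps
\[
a_{\mu\lambda}:V\otimes V_\lambda\to V_\mu,\qquad a'_{\mu\lambda}:W\otimes N_\lambda\to N_\mu.
\]
We abbreviate $a_{\nu\mu}(1\otimes a_{\mu\lambda})$ to $a_{\nu\mu}a_{\mu\lambda}$. The map $(1\otimes a_{\lambda\mu})\cu$ embeds $V_\mu$ in $V\otimes V_\lambda$. Its two compositions with $a_{\mu\lambda}$ are the same nonzero multiple $\kappa_{\lambda\mu}$ of $e_\mu$ and of the identity. This gives
\begin{equation}
\label{kappa}
a_{\lambda\mu}a_{\mu\lambda}=\kappa_{\lambda\mu}\,\ca(1\otimes e_\mu),\qquad
a_{\mu\lambda}a_{\lambda\mu}\cu=\kappa_{\lambda\mu},\qquad
\kappa_{\mu\lambda}=w_{\lambda\mu}\kappa_{\lambda\mu}.
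\end{equation}

A square is a cycle $(\lambda,\mu,\nu,\pi)$ of four distinct elements of $\Lambda$ in which consecutive elements are neighbours. The two paths from $\lambda$ to $\nu$ give a basis of $\Hom_U(V^{\otimes2}\otimes V_\lambda,V_\nu)$. We define $\beta$ by
\[
a_{\nu\mu}a_{\mu\lambda}T\in\beta(\lambda,\mu,\nu,\pi)\,a_{\nu\pi}a_{\pi\lambda}+\mC\,a_{\nu\mu}a_{\mu\lambda}.
\]
Since $\nu\ne\lambda$, composition with $\cu$ is zero on this space, so $T^{-1}$ has the same coefficient $\beta$. We compose $a_{\nu\mu}a_{\mu\lambda}a_{\lambda\pi}$ with both sides of \eqref{slide}. By \eqref{kappa} and Schur's lemma both results are multiples of $a_{\nu\pi}$, and comparing them gives the crossing symmetry
\begin{equation}
\label{crossing}
\kappa_{\lambda\pi}\,\beta(\lambda,\mu,\nu,\pi)=\kappa_{\mu\nu}\,\beta(\pi,\lambda,\mu,\nu).
\end{equation}
Equations \eqref{kappa} and \eqref{crossing} also hold with primes.

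\begin{lemma}
\label{gauge}
The maps $a$ and $a'$ can be normalized such that, for all neighbours and all squares,
\[
(i)\quad\kappa_{\lambda\mu}\kappa'_{\mu\lambda}=f(y_{\lambda\mu}),\qquad\qquad
(ii)\quad\beta(\lambda,\mu,\nu,\pi)=\beta'(\lambda,\pi,\nu,\mu).
\]
\end{lemma}
\begin{proof}
Let $d=|\lambda|$ and consider
\[
\Hom_U(V^{\otimes d},V_\lambda)\qquad\mbox{and}\qquad\Hom_{U'}(W^{\otimes d}\otimes N_\emptyset,N_\lambda).
\]
Each space has a basis of products along the standard tableaux of shape $\lambda$. For the second space this follows by induction, after moving the last copy of $W$ to the target. Indeed $W^{\otimes(d-1)}\otimes N_\emptyset$ is filtered by modules $N_\nu$ with $\sum|\nu_i|<d$. So only the summands $N_{\lambda-\square}$ of $W\otimes N_\lambda$ with $\lambda-\square\in\Lambda$ contribute.

Composition with a cup vanishes on both spaces, so they are modules for the Hecke algebra. By \eqref{affine} the $q^{\ve-m}Y_i$ act as its Jucys--Murphy elements. By \eqref{eigen} their spectrum is that of the Specht module $S_\lambda$, so both spaces are isomorphic to $S_\lambda$.

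We fix in each space a basis $u_t$ in Young's orthogonal form, see \cite{We88}. In this form $T_i$ has diagonal entry $q^k/[k]$ and off-diagonal entry $(1-[k]^{-2})^{1/2}$, where $k$ is the axial distance and one square root is chosen for each $|k|$. For $\mu=\lambda+\square$, composition with $a_{\mu\lambda}$ is an embedding of $S_\lambda$ in the restriction of $S_\mu$. By Schur's lemma we can scale $a_{\mu\lambda}$ such that it sends every $u_t$ to $u_{t+\square}$, and likewise $a'_{\mu\lambda}$. If $\lambda$ is the smallest partition of a square, both sides of $(ii)$ are then the same entry of Young's form.

For $\mu=\lambda+\square$ we next scale the removal map $a_{\lambda\mu}$ such that $(i)$ holds. This is possible since $f(y_{\lambda\mu})\neq0$. Equation \eqref{kappa} and lemma \ref{dim} give $(i)$ for the reversed pair,
\[
\kappa_{\mu\lambda}\kappa'_{\lambda\mu}=\frac{w_{\lambda\mu}}{w'_{\lambda\mu}}\,\kappa_{\lambda\mu}\kappa'_{\mu\lambda}=f(y_{\mu\lambda}).
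\]

It remains to show that $(ii)$ is preserved when a square is rotated. From \eqref{crossing} we have
\[
\beta(\pi,\lambda,\mu,\nu)=\frac{\kappa_{\lambda\pi}}{\kappa_{\mu\nu}}\,\beta(\lambda,\mu,\nu,\pi),\qquad
\beta'(\pi,\nu,\mu,\lambda)=\frac{\kappa'_{\nu\mu}}{\kappa'_{\pi\lambda}}\,\beta'(\lambda,\pi,\nu,\mu).
\]
Parallel sides of a square add or remove the same box, so $y_{\lambda\pi}=y_{\mu\nu}$. By $(i)$ the two fractions are equal.
\end{proof}

\begin{lemma}
\label{stable}
With this normalization, $X=\sum a_{\mu\lambda}\otimes a'_{\mu\lambda}$ satisfies $(A1)$--$(A4)$ on $\bigoplus_{\lambda\in\Lambda}V_\lambda\otimes N_\lambda$. In particular $v_0\notin J$ for even $m\ge2n+4$.
\end{lemma}
\begin{proof}
Axiom $(A1)$ follows from \eqref{eigen}. By Schur's lemma $X^{(2)}\cu'$ has no components between different $\lambda$. By \eqref{kappa} and lemma \ref{gauge}$(i)$, its component at $\lambda$ is
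\[
\sum_{\mu\in\Lambda}\kappa_{\lambda\mu}\kappa'_{\mu\lambda}\,\ca(1\otimes e_\mu)=\ca f(Y_1).
\]
Here we used that $f(Y)$ annihilates the extra summand. This is $(A2)$. Axiom $(A3)$ follows in the same way, with $y_{\mu\lambda}=y_{\lambda\mu}^{-1}$.

Let $\cE$ be the difference of the two sides of $(A4)$. Equations \eqref{skein} and \eqref{affine} give
\[
TY_1=Y_2T-zY_2(1-\cu\ca),\qquad T'Y_2'=Y_1'T'+z(1-\cu'\ca')Y_2'.
\]
Using $X^{(2)}Y_i=X^{(2)}Y_i'$, and then $(A2)$, $(A3)$ and $\ca'Y_1'^{-1}=\ca'Y_2'$, we calculate
\begin{align*}
X^{(2)}(T'-T)(Y_1-Y_2')&=z\,X^{(2)}(\cu'\ca'-\cu\ca)Y_2'\\
&=z\,\ca\ca'\bigl(f(Y_1)-f(Y_2')\bigr)Y_2'\\
&=\ca\ca'\bigl(b^{-1}Y_1^{-1}+bY_2'\bigr)(Y_1-Y_2').
\end{align*}
Therefore $\cE(Y_1-Y_2')=0$.

We expand the component of $\cE$ from $\lambda$ to $\nu$ in the basis $a_{\nu\pi}a_{\pi\lambda}\otimes a'_{\nu\mu}a'_{\mu\lambda}$ of pairs of paths. For $\nu=\lambda$ this basis includes the paths through the extra summands. For $\nu\ne\lambda$ such paths do not exist. The identity just proved shows that a coefficient vanishes unless $y_{\lambda\pi}=y_{\mu\nu}$. The exponent in \eqref{eigen} is positive for additions and negative for removals. So the steps $\lambda\to\pi$ and $\mu\to\nu$ must both be additions or both be removals, with the same content.

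For $\nu=\lambda$ this is impossible, since an addable and a removable box of $\lambda$ never have the same content. For $\pi=\mu$ it is impossible, since two boxes added or removed in succession have different contents. In the remaining case $(\lambda,\mu,\nu,\pi)$ is a square. The right hand side of $(A4)$ does not contribute, and the coefficient is
\[
\beta'(\lambda,\pi,\nu,\mu)-\beta(\lambda,\mu,\nu,\pi)=0.
\]
So $(A4)$ holds. Since there are no vectors of negative degree, the generator of $V_\emptyset\otimes N_\emptyset$ is a vacuum.
\end{proof}

\subsection{Existence in every dimension}

For small $m$ the modules $W\otimes L_\lambda$ need not be semisimple, and the calculation with paths breaks down. We interpolate the vacuum expectation values instead.

\begin{theorem}
\label{thmexist}
In each of the four cases, and for all $m$ and $n$, the module $\cF_q$ is nonzero. It is irreducible, and it is the unique $\cW_q$-module generated by a vacuum.
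\end{theorem}
\begin{proof}
Choose homogeneous $\cS$-bases of the modules $W^{\otimes d}\otimes N_\emptyset$. If a basis vector $\xi$ has degree zero, lemma \ref{normal} provides $\psi(\xi)\in\cK(d,0)$ such that
\[
1\otimes\xi-\psi(\xi)\otimes v_0\in\mathbf P(d)
\]
is null. We take $\psi(v_0)=1$, and $\psi(\xi)=0$ in all other degrees. Then $\psi(\tau\otimes\xi)=\psi(\xi)\tau$ defines $\cS$-linear maps $\mathbf P(a)\to\cK(a,0)$.

For each $m$, the tangles $\psi(\xi)$ specialize to a linear functional $\psi_m$ on $P$. It vanishes in nonzero degrees, and in degree zero it satisfies $x-\psi_m(x)v_0\in J$. For large even $m$, lemma \ref{stable} therefore gives $\psi_m(J)=0$.

Now let $\mathbf x\in\mathbf P(a)$ be null. For all large even $m$, the element $\psi(\mathbf x)\in\cK(a,0)$ specializes to zero in $\Hom_U(V^{\otimes a},\mC)$. By (F1) and (F2), its coordinates are Laurent polynomials in $s$ with infinitely many zeroes $q^{m/2}$. So $\psi(\mathbf x)=0$.

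Since $J$ is always the sum of the images of null elements, $\psi_m(J)=0$ for every $m$. As $\psi_m(v_0)=1$, we conclude that $v_0\notin J$. The other claims follow from theorem \ref{thmunique}.
\end{proof}

\section{Howe duality}

\subsection{The $q$-Fischer decomposition}

\begin{theorem}
\label{thmHowe}
As a $U\otimes U'$-module,
\[
\cF_q\cong\bigoplus_{\lambda\in\Lambda}V_\lambda\otimes L_\lambda.
\]
\end{theorem}
\begin{proof}
Put $\Theta_\lambda=\Hom_U(V_\lambda,\cF_q)$ for admissible $\lambda$. We begin with the classical density argument, see \cite{GW}. By theorem \ref{thmunique}, $\cF_q$ is irreducible under $\cA U'$. Its endomorphisms are scalars, since they preserve $\mC v_0$.

Let $A\subset\cF_q$ be a finite dimensional $U$-submodule and $\phi:A\to\cF_q$ a $U$-module map. By Jacobson's density theorem, $\phi$ is the restriction of an element of $\cA U'$. Restriction to $A$ is equivariant for the adjoint action, so this element can be chosen $U$-invariant. By theorem \ref{thmFFT} it then lies in $U'$. Hence every nonzero $\Theta_\lambda$ is an irreducible $U'$-module.

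Let $d=|\lambda|$. Since $V_\lambda$ does not occur in $V^{\otimes k}$ for $k<d$, lemma \ref{normal} shows that $\Theta_\lambda$ vanishes in degrees below $d$. Its part of degree $d$ is a quotient of
\[
\Hom_U(V_\lambda,V^{\otimes d})\otimes W_+^{\otimes d}\otimes v_0.
\]
By \eqref{move}, the images of all $T_i-T_i'$ vanish in this quotient. As in lemma \ref{gauge}, the first factor is the Specht module $S_\lambda$. By Schur--Weyl duality for $U_q(\mathfrak{gl}_n)$, see \cite{Ji}, the part of degree $d$ is therefore zero if $\lambda\notin\Lambda$, and zero or $B_\lambda$ if $\lambda\in\Lambda$. When it is $B_\lambda$, irreducibility gives $\Theta_\lambda\cong L_\lambda$.

This is the case for $\lambda=\emptyset$. Suppose it is the case for $\lambda$, and let $\mu=\lambda+\square$ be admissible. Restricting $X$ to $V_\mu\subset V\otimes V_\lambda$ gives a $U'$-module map
\[
\chi:W\otimes L_\lambda\to\Theta_\mu.
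\]
Its source is generated by $W\otimes B_\lambda$, which has degrees $d\pm1$. So if $\chi\neq0$, then $\Theta_\mu$ is nonzero in degree $|\mu|$. For $\mu\notin\Lambda$ this forces $\chi=0$. For $\mu\in\Lambda$ we have $f(y_{\lambda\mu})\ne0$, so $(A2)$ implies $\chi\ne0$ and hence $\Theta_\mu\cong L_\mu$.

By induction $\Theta_\lambda\cong L_\lambda$ for all $\lambda\in\Lambda$, and the sum of the corresponding isotypic components is stable under $X$. It equals $\cF_q$ by theorem \ref{thmunique}.
\end{proof}

The elements of $U'$ of negative degree take the place of the Laplace operators, and we denote their common kernel in $\cF_q$ by $\cH_q$. In the irreducible module $L_\lambda$ this kernel is the part of lowest degree. We obtain the $q$-analogue of the description of the harmonics in \cite{KV}.

\begin{corollary}
The $q$-harmonics decompose under $U\otimes U_q(\mathfrak{gl}_n)$ as $\cH_q\cong\bigoplus_{\lambda\in\Lambda}V_\lambda\otimes B_\lambda$. They generate $\cF_q$ under the raising operators of $U'$.
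\end{corollary}

\begin{remark}
For $G=O(m)$ and $n=1$ we have $U'=U_{q^2}(\mathfrak{sl}_2)$, up to the choice of Cartan part. For a $q$-harmonic $H_k$ of degree $k$,
\[
-[2]^2\,FE^lH_k=[2l]\,[2l+2k+m-2]\,E^{l-1}H_k.
\]
This is the formula for the $q$-Laplace operator on the Fischer decomposition in \cite{CS}, written with symmetric $q$-numbers.
\end{remark}

\subsection{Realization on ordinary polynomials}

Let $\cR$ be the ring of real rational functions of $q^{1/2}$ whose finite poles lie at $0$ or at roots of unity different from $1$. It is a principal ideal domain. Its maximal ideals correspond to our values of $q^{1/2}$, up to conjugation, and to the classical point $q^{1/2}=1$.

\begin{theorem}
\label{thmflat}
The spaces $\cF_q$ can be identified with $\cP$, preserving weights, such that the entries of $X$ and the generators of $U$ and $U'$ have matrix elements in $\cR$. At $q=1$ the entries of $X$ span the variables and partial derivatives, and $U$ and $U'$ reduce to the classical dual pair.
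\end{theorem}
\begin{proof}
The modules $V$, $W$ and $N_\emptyset$ have standard free $\cR$-forms, which are preserved by all affine tangles. At the classical point $Y$ and $Y'$ reduce to $1$, so $f(Y)$ and $f(Y'^{-1})$ also preserve these forms. We can therefore carry out the definition of $P/J$ over $\cR$. This gives a module $\cF_{\cR}$ which specializes to each $\cF_q$.

The proof of lemma \ref{normal} is valid over $\cR$, so the weight spaces of $\cF_\cR$ are finitely generated. The part of degree zero is cyclic, and by theorem \ref{thmexist} it has infinitely many nonzero fibres. Hence it is free of rank one.

Consider the fibre at the classical point. There $(A4)$ is the Weyl or Clifford relation. Up to an additive constant, $f(Y'^{-1})$ becomes a nonzero multiple of the Casimir tensor of $\fg'$. So by $(A3)$ the action of $\fg'$ is quadratic in $X$, and the fibre is generated from $v_0$ by $X$ alone. It is thus a nonzero quotient of the irreducible module $\cP$, and equals $\cP$. The action of $\fg\oplus\fg'$ is the classical one: the difference commutes with $X$, so it is a character, and this character vanishes by the weight of $v_0$.

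The torsion submodule of $\cF_\cR$ is stable under all operators and is zero in degree zero. Its image in each fibre is therefore a proper submodule, so this image vanishes. In each weight space the torsion is a direct summand. Since all its fibres vanish, it is zero. So the weight spaces are free, and it remains to choose bases which reduce to the monomials in $\cP$.
\end{proof}

\subsection{The $q$-Fischer inner product}

Now let $q^{1/2}>0$, so that everything is defined over $\mR$. We use the Hopf $*$-structures with $K_\mu^\dagger=K_\mu$ and $E_i^\dagger=K_iF_i$, except that $E_n^\dagger=-K_nF_n$ in $U'$ when $m>0$. Thus $U$ is compact. The real form of $U'$ is $\mathfrak{sp}_{2n}(\mR)$ or $\mathfrak{so}^*_{2n}$ for $m>0$, and it is compact for $m<0$.

We take the standard invariant Hermitian forms on $V$ and $W$. They are positive on $V$ and $W_+$, have sign $-\sgn(m)$ on $W_-$ and depend continuously on $q$. Since $R^{\dagger\otimes\dagger}=R_{21}$, the maps $T,T',Y,Y'$ are self-adjoint on tensor products of modules with invariant forms.

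We have $\ca^\dagger=\gamma\cu$ and $\ca'^\dagger=\gamma'\cu'$ with $\gamma,\gamma'$ real and nonzero. At $q=1$ both have sign $\ve\sgn(m)$, so by continuity $\gamma\gamma'>0$. Finally we put
\[
\widehat X=(1\otimes X)\cu\cu':\cF_q\to V\otimes W\otimes\cF_q.
\]

\begin{theorem}
\label{thmunitary}
The space $\cF_q$ has a positive definite $U\otimes U'$-invariant inner product for which $X^\dagger=\zeta\widehat X$, with $\zeta$ a real square root of $\gamma\gamma'$. In particular the $q$-derivatives are the adjoints of the $q$-variables.
\end{theorem}
\begin{proof}
Let $\zeta$ be either continuous choice of square root. By theorem \ref{thmHowe}, the contravariant forms of the summands give a nondegenerate invariant Hermitian form on $\cF_q$, with $(v_0,v_0)=1$. Using this form we define a second module map $X^\vee=\zeta\widehat X^\dagger$. It satisfies $(A1)$ by \eqref{eigen}.

Put $Z=(1\otimes\widehat X)\widehat X$. Bending all arguments in $(A2)$--$(A4)$ with nested cups gives
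\[
\ca'Z=f(Y_1)\cu,\qquad \ca Z=f(Y_1'^{-1})\cu',\qquad (T'-T)Z=(b^{-1}Y_1^{-1}+bY_1'^{-1})\cu\cu'.
\]
We take adjoints and use $X^{\vee(2)}=\gamma\gamma'Z^\dagger$. This shows that $X^\vee$ satisfies $(A2)$--$(A4)$. For reasons of degree, $v_0$ is also a vacuum for $X^\vee$.

By theorem \ref{thmexist} there is an injective $U\otimes U'$-module map $\phi$ with $\phi v_0=v_0$ and $\phi X=X^\vee(1\otimes\phi)$. It acts on each summand $V_\lambda\otimes L_\lambda$ by a nonzero real scalar. So $\langle x|y\rangle=(\phi x,y)$ is a nondegenerate invariant Hermitian form for which $X^\dagger=\zeta\widehat X$.

We now use the bases of theorem \ref{thmflat}. Each basis vector is an $\cR$-linear combination of words in the $E_i$ and the entries of $X$, applied to $v_0$. Its inner products are found by moving these operators to the other side and taking the coefficient of $v_0$. So the Gram matrix in each degree extends continuously to all $q>0$.

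At $q=1$ the adjoint of each variable is a multiple of the corresponding derivative, with one common sign. We choose the sign of $\zeta$ which makes it positive. The form is then the classical Fischer inner product, up to a rescaling of the variables. The Gram matrices are nonsingular for all $q>0$ and positive at $q=1$, so they are positive throughout.
\end{proof}

\section{Conclusion}

The four orthosymplectic Howe dualities can be deformed with a Drinfeld--Jimbo quantum group on both sides, in every rank. The variables and derivatives are governed by the axioms $(A1)$--$(A4)$, in which the quantum Casimir matrices replace the classical constants. These axioms imply the commutant property, and they single out one Fock representation. It has the classical size and decomposition, and it is unitary for $q>0$. For these four families, this provides the general Howe duality for quantum groups proposed in \cite{CS}.

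We have not treated roots of unity, non-compact forms of $G$, or the spinor valued pair $(Pin(m),\mathfrak{osp}(1|2n))$. We also leave open whether the Fock representation of $\cW_q$ is faithful.

\begin{thebibliography}{99}

\bibitem{Ab} W.~Aboumrad, Skew Howe duality for types BD via $q$-Clifford algebras, arXiv:2208.09773.

\bibitem{BK} J.~Bae and J.-H.~Kwon, $q$-deformed Howe duality for orthosymplectic Lie superalgebras, arXiv:2506.05959.

\bibitem{BZ} A.~Berenstein and S.~Zwicknagl, Braided symmetric and exterior algebras, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{BDM} M.~Brito and M.~De Martino, On the quantum metaplectic Howe duality, arXiv:2407.02205.

\bibitem{CS} K.~Coulembier and F.~Sommen, $q$-deformed harmonic and Clifford analysis and the $q$-Hermite and Laguerre polynomials, arXiv:1002.4987.

\bibitem{ES} M.~Ehrig and C.~Stroppel, Koszul gradings on Brauer algebras, Int. Math. Res. Not. (2016).

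\bibitem{Fiore} G.~Fiore, The $SO_q(N,\mR)$-symmetric harmonic oscillator on the quantum Euclidean space $\mR^N_q$ and its Hilbert space structure, Internat. J. Modern Phys. A 8 (1993).

\bibitem{GRS} M.~Gao, H.~Rui and L.~Song, A basis theorem for the affine Kauffman category and its cyclotomic quotients, J. Algebra 608 (2022), arXiv:2006.09626.

\bibitem{GW} R.~Goodman and N.~Wallach, Symmetry, Representations, and Invariants, Springer, 2009.

\bibitem{Ha} T.~Hayashi, $q$-analogues of Clifford and Weyl algebras: spinor and oscillator representations of quantum enveloping algebras, Comm. Math. Phys. 127 (1990).

\bibitem{Howe} R.~Howe, Remarks on classical invariant theory, Trans. Amer. Math. Soc. 313 (1989).

\bibitem{IK} N.~Iorgov and A.~Klimyk, Harmonics on the quantum Euclidean space related to the quantum orthogonal group, J. Phys. A 36 (2003).

\bibitem{Ji} M.~Jimbo, A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang--Baxter equation, Lett. Math. Phys. 11 (1986).

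\bibitem{JMO} M.~Jimbo, T.~Miwa and M.~Okado, Solvable lattice models related to the vector representation of classical simple Lie algebras, Comm. Math. Phys. 116 (1988).

\bibitem{Jo} D.~Jordan, Quantized multiplicative quiver varieties, Adv. Math. 250 (2014).

\bibitem{KV} M.~Kashiwara and M.~Vergne, On the Segal--Shale--Weil representations and harmonic polynomials, Invent. Math. 44 (1978).

\bibitem{KS} A.~Klimyk and K.~Schm\"udgen, Quantum Groups and Their Representations, Springer, 1997.

\bibitem{LR} R.~Leduc and A.~Ram, A ribbon Hopf algebra approach to the irreducible representations of centralizer algebras, Adv. Math. 125 (1997).

\bibitem{LZZ} G.~Lehrer, H.~Zhang and R.~B.~Zhang, A quantum analogue of the first fundamental theorem of classical invariant theory, Comm. Math. Phys. 301 (2011).

\bibitem{NUW} M.~Noumi, T.~Umeda and M.~Wakayama, Dual pairs, spherical harmonics and a Capelli identity in quantum group theory, Compositio Math. 104 (1996).

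\bibitem{ST} A.~Sartori and D.~Tubbenhauer, Webs and $q$-Howe dualities in types BCD, Trans. Amer. Math. Soc. 371 (2019), arXiv:1701.02932.

\bibitem{Tu} V.~Turaev, Operator invariants of tangles, and $R$-matrices, Math. USSR-Izv. 35 (1990).

\bibitem{VdB} M.~Van den Bergh, Double Poisson algebras, Trans. Amer. Math. Soc. 360 (2008).

\bibitem{We88} H.~Wenzl, Hecke algebras of type $A_n$ and subfactors, Invent. Math. 92 (1988).

\bibitem{We90} H.~Wenzl, Quantum groups and subfactors of type B, C, and D, Comm. Math. Phys. 133 (1990).

\bibitem{Wspin} H.~Wenzl, Dualities for spin representations, arXiv:2005.11299.

\bibitem{Zw} S.~Zwicknagl, $R$-matrix Poisson algebras and their deformations, Adv. Math. 220 (2009).

\end{thebibliography}

\end{document}
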